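\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}

\begin{document}

\title{An elementary proof of Roitman's theorem for smooth quasi-projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a smooth quasi-projective variety over an algebraically closed field $k$ of characteristic $p\geq 0$. Summing the points of a zero-cycle in Serre's generalised Albanese variety defines a homomorphism
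\begin{equation}\label{eqn:alb}
alb_X: h_0(X)^0\lra Alb_X(k)
\end{equation}
on the degree zero part of the Suslin homology group $h_0(X)$. For projective $X$ this is the classical Albanese map on $CH_0(X)^0$. In that case it is bijective on torsion, by work of Roitman \cite{roitman} and Bloch \cite{bloch} away from $p$ and of Milne \cite{milne} at $p$. Spie{\ss} and Szamuely \cite{ss} extended the prime-to-$p$ statement to open varieties, and our purpose is to give an elementary proof of their theorem.

\begin{theorem}[Spie{\ss}--Szamuely]\label{thm1}
If $X$ is a dense open subscheme of a smooth connected projective $k$-variety $\fX$, then the map (\ref{eqn:alb}) restricts to an isomorphism between the prime-to-$p$ torsion subgroups.
\end{theorem}

With one more lemma, the same argument covers the remaining torsion.

\begin{theorem}\label{thm2}
Suppose in addition that $p>0$. Then (\ref{eqn:alb}) is also bijective on $p$-primary torsion. If $k$ is the algebraic closure of a finite field, then (\ref{eqn:alb}) itself is an isomorphism, and both sides are torsion groups of finite corank.
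\end{theorem}

The first assertion is due to Ghosh and Krishna \cite{gk}, following Geisser \cite{ge1}, who assumed resolution of singularities. The second is Theorem 1.2 of \cite{ss}, where it is derived from tame class field theory.

The proof of Theorem \ref{thm1} in \cite{ss} rests on the comparison theorem of Suslin and Voevodsky \cite{sv} between algebraic singular and \'etale cohomology. It therefore depends on sheaves with transfers, the $qfh$-topology and, for $p>0$, alterations. The quicker variant in Remark 5.3 of \cite{ss} needs the comparison theorem too, and Barbieri-Viale and Kahn (\cite{bvk}, Chapter 13) use a motivic form of it. Geisser and Schmidt \cite{gs} describe the comparison map in degree one by means of torsors, but they appeal to \cite{sv} for its bijectivity. Geisser's extension to normal schemes \cite{ge2} proceeds by reduction to Theorem \ref{thm1}.

We use neither the comparison theorem nor the projective case, and no Suslin homology group other than $h_0$ will appear. The idea is to divide the class $[x]-[x_0]$ by $n$ as the point $x$ varies. Jacobians of curves allow this to be done on a finite cover of $X$. An automorphism of the cover changes the result by an $n$-torsion class, and every $n$-torsion class turns out to arise in this way. Thus the $n$-torsion of $h_0(X)$ is the Galois group of an \'etale cover of $X$, and Kummer theory bounds its order. Besides general facts of algebraic geometry, the proof of Theorem \ref{thm1} takes for granted only Bertini's theorem, the generalised Jacobian of a family of smooth curves, the finite generation of the N\'eron--Severi group and Serre's description of $Alb_X$.

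The individual devices are known. The rigidity principle of Section 2 goes back to Roitman \cite{roitman} and Suslin \cite{suslin}. The fibration of Section 4 is Artin's (\cite{sga4}, expos\'e XI), and its relative Picard group is used much as in the rigidity theorem of (\cite{sv}, Section 4), which follows work of Gabber and Gillet--Thomason. The splitting of a correspondence over a normal extension comes from (\cite{sv}, Section 5). Concluding by a comparison of orders is suggested in Remark 5.3 of \cite{ss}, after Colliot-Th\'el\`ene. What appears to be new is the direct proof of Proposition \ref{prop:key}, a statement which for $n$ prime to $p$ can also be deduced from \cite{sv}.

Our conventions are as follows. A variety is an integral separated $k$-scheme of finite type, and its points are its closed points. For an abelian group $M$, the kernel and cokernel of multiplication by $n\geq 1$ are written $M_n$ and $M/n$. Throughout, $X\subset\fX$ are as in Theorem \ref{thm1}, of dimension $d\geq 1$ (the case $d=0$ being trivial). We fix a point $x_0\in X$ and put
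\[
K=k(X),\qquad H=h_0(X)^0,\qquad A=Alb_X.
\]

\section{Algebraic Singular Homology in Degree Zero}

Let $V$ be a variety and $\cZ(V)$ its group of zero-cycles. By a {\em homotopy} in $V$ we mean a smooth connected curve $C$ with a morphism $g:C\to V$ and a finite morphism $t:C\to\bA^1$. It gives a family of zero-cycles of constant degree
\[
z_s=g_*t^*[s]\qquad (s\in k).
\]
Let $\cR(V)$ be the subgroup generated by the differences $z_s-z_{s'}$ for all homotopies. Then $h_0(V)=\cZ(V)/\cR(V)$. This group and its degree zero part $h_0(V)^0$ are covariant for all morphisms of varieties.

The definition in \cite{sv} uses instead the fibres over $0$ and $1$ of integral closed subschemes of $V\times\bA^1$ that are finite and surjective over $\bA^1$. It gives the same group: in one direction normalise the subscheme, and in the other take the image of $(g,t)$ and make an affine change of the coordinate $t$.

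Let $C$ be the complement of a finite set $D$ in a smooth connected projective curve. Its generalised Jacobian $J_C$ is a semiabelian variety, and $J_C(k)$ is the group of degree zero divisors on $C$ modulo divisors of functions $f$ with $f|_D=1$ (\cite{serre2}, Chapter V). If such an $f$ is nonconstant, then $t=f/(f-1)$ has a pole at every point of $D$. It is therefore a finite morphism from an open subset of $C$ to $\bA^1$, and $\dv(f)=t^*[0]-t^*[1]$. We obtain a surjection
\begin{equation}\label{eqn:jac}
J_C(k)\lra h_0(C)^0.
\end{equation}

\begin{lemma}\label{lem:div}
For every variety $V$ the group $h_0(V)^0$ is divisible. It is a torsion group if $k$ is the algebraic closure of a finite field.
\end{lemma}

\begin{proof}
Any two points of $V$ lie in the image of a smooth connected curve (normalise the curve given by the lemma in \S 6 of \cite{mumford}). So $h_0(V)^0$ is generated by homomorphic images of groups $J_C(k)$, and these have the stated properties.
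\end{proof}

A map from $V(k)$ to an abelian group will always be extended linearly to $\cZ(V)$. We call a map $a:V(k)\to H$ {\em admissible} if $V$ is covered by nonempty open subsets $V_i$ such that $a$ vanishes on each $\cR(V_i)$. This is a local condition and is satisfied by constant maps. It is preserved by sums, differences and composition with morphisms $V'\to V$ of varieties.

\begin{lemma}[Rigidity]\label{lem:rig}
If $a:V(k)\to H$ is admissible and $na$ is constant for some $n\geq 1$, then $a$ is constant.
\end{lemma}

\begin{proof}
The homomorphism $h_0(V_i)^0\to H$ induced by $a$ is killed by $n$. Its source is divisible, so it is zero. Hence $a$ is constant on each $V_i$, and any two of the $V_i$ meet.
\end{proof}

\section{The Albanese Variety and Abelian Covers}

Recall from \cite{serre} that $A$ is a semiabelian variety equipped with a morphism $\iota:X\to A$ which is universal among morphisms to semiabelian varieties sending $x_0$ to $0$.

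Any morphism $u$ from a variety $V$ to a semiabelian variety $S$ induces a homomorphism $u:h_0(V)^0\to S(k)$. Indeed, for a homotopy of degree $m$ the rule $s\mapsto t^*[s]$ is a morphism $\bA^1\to Sym^m(C)$. Hence $s\mapsto u(z_s)$ is a morphism $\bA^1\to S$, and every such morphism is constant. Taking $u=\iota$ gives the map (\ref{eqn:alb}).

\begin{lemma}\label{lem:surj}
The map $alb_X:H_n\to A(k)_n$ is surjective for every $n\geq 1$.
\end{lemma}

\begin{proof}
Factor multiplication by $n$ on $A$ into a purely inseparable isogeny $A\to A'$ followed by an \'etale isogeny $A'\to A$; for $n$ prime to $p$ take $A'=A$. We identify $A'(k)$ with $A(k)$ by the first map, so that the second is multiplication by $n$ on points. Put $X'=X\times_AA'$, with projections $\pi:X'\to X$ and $u:X'\to A'$. Then $\pi$ is an \'etale torsor under $A(k)_n$.

Let $T\subset A(k)_n$ be the stabiliser of the connected component of $(x_0,0)$. The restriction of $u$ to this component descends to a morphism $X\to A'/T$ lifting $\iota$ and sending $x_0$ to $0$. By universality the isogeny $A'/T\to A$ has a section, so it is an isomorphism. Thus $T=A(k)_n$, and the smooth scheme $X'$ is connected, hence a variety.

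Given $\alpha\in A(k)_n$, Lemma \ref{lem:div} now provides $w\in h_0(X')^0$ with
\[
nw=[(x_0,\alpha)]-[(x_0,0)].
\]
Then $n\pi_*w=0$ and $alb_X(\pi_*w)=nu(w)=u(nw)=\alpha$.
\end{proof}

Let $\Lambda$ be the group of divisors on $\fX$ supported outside $X$, and let $NS$ be the N\'eron--Severi group of $\fX$. Both are finitely generated. Write $\Lambda^0$, $I$ and $Q$ for the kernel, image and cokernel of $\Lambda\to NS$. Serre \cite{serrebis} shows that $A$ is an extension of $Alb_{\fX}$ by a torus whose dimension $r$ is the rank of $\Lambda^0$. (Boundary components of codimension at least two play no role, as morphisms to semiabelian varieties extend across them.) If $q$ is the common dimension of the Albanese and Picard varieties of $\fX$, we therefore have $|A(k)_n|=n^{2q+r}$ for $n$ prime to $p$.

The following estimate takes the place of the exact sequence obtained from 1-motives in Proposition 4.1 of \cite{ss}.

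\begin{lemma}\label{lem:count}
There is a constant $c$ such that for all $n$ prime to $p$
\[
|\Hom(\pi_1(X),\bZ/n)|\leq c\,|A(k)_n|.
\]
\end{lemma}

\begin{proof}
Kummer theory embeds the group on the left into the group $E$ of classes $f\in K^\times/K^{\times n}$ whose divisor on $X$ is divisible by $n$. Taking the part of $\dv_{\fX}(f)$ outside $X$ defines a homomorphism $E\to\Lambda/n$.

The kernel injects into $\Pic(\fX)_n$ by $f\mapsto\frac1n\dv_{\fX}(f)$, so its order is at most $n^{2q}|NS_{\rm tors}|$. The image is killed by the composite $\Lambda/n\to I/n\to NS/n$. The kernels of these two arrows are quotients of $\Lambda^0/n$ and of $Q_n$ respectively, so the image has order at most $n^r|Q_{\rm tors}|$. We may thus take $c=|NS_{\rm tors}|\,|Q_{\rm tors}|$.
\end{proof}

\section{Division of a Moving Point}

By Lemma \ref{lem:div} each class $[x]-[x_0]$ is divisible by $n$. We now show that locally, after a finite cover, the division can be carried out admissibly.

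\begin{proposition}\label{prop:local}
Let $n\geq 1$ and $x\in X$. There exist an open neighbourhood $U\subset X$ of $x$, a finite surjective morphism of varieties $\pi:V\to U$ and an admissible map $a:V(k)\to H$ such that
\[
na(v)=[\pi(v)]-[x_0]\qquad\text{for all } v\in V(k).
\]
\end{proposition}

\begin{proof}
We first fibre a neighbourhood of $x$ in curves. Let $Z\subset\fX$ be the reduced complement of an affine open neighbourhood of $x$ in $X$, and embed $\fX$ in a projective space. The quadratic forms vanishing at $x$ define an immersion of $\fX-\{x\}$, and their differentials span the cotangent space at $x$. By Bertini's theorem, general such forms $l_1,\dots,l_{d-1}$ cut out on $\fX$ a smooth connected curve $\Gamma$ through $x$ which meets $Z$ only transversally, at smooth points of components of dimension $d-1$. The finite set $\Gamma\cap Z$ is nonempty because $\fX-Z$ is affine. Choose a quadratic form $l_0$ with no zero on $\{x\}\cup(\Gamma\cap Z)$, and let $x_1\in\Gamma$ be a zero of $l_0$.

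Consider the closed subscheme
\[
\cC=\{(y,b)\in\fX\times\bA^{d-1}:\ l_i(y)=b_il_0(y)\text{ for }1\leq i\leq d-1\}
\]
with its projections $e:\cC\to\fX$ and $f:\cC\to\bA^{d-1}$, and put $D=e^{-1}(Z)$. The fibres of $\cC$ and $D$ over $0$ are $\Gamma$ and $\Gamma\cap Z$. By the Jacobian criterion and properness, $0$ has an open neighbourhood $B$ over which $\cC$ is a smooth projective family of geometrically connected curves and $D$ is finite, \'etale and surjective. We restrict everything to $B$. The section $\sigma(b)=(x_1,b)$ of $f$ has image $\Sigma$ disjoint from $D$. On the locus $l_0\neq0$ the map $e$ is an open immersion, so it identifies an open subset of $\cC-D$ with a neighbourhood $U\subset X$ of $x$.

Let $J\to B$ be the relative generalised Jacobian. It represents line bundles of fibre degree zero on $\cC$ with a trivialisation along $D$, and is an extension of the abelian scheme $\bar J=\Pic^0_{\cC/B}$ by a torus (\cite{blr}, \S\S 8.1 and 9.4). In particular $J$ is a variety, and $n:J\to J$ is finite and surjective. Applying (\ref{eqn:jac}) to the curves $\cC_b-D_b$ and pushing forward by $e$, we get a map
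\[
\phi:J(k)\lra H
\]
which is additive on each fibre over $B$.

We claim that $\phi$ is admissible. Let $(C,g,t)$ be a homotopy in $J$, and denote base change along $C\to J\to B$ by a subscript. The morphism $g$ corresponds to a line bundle $\cL$ on the smooth surface $\cC_C$ with a trivialisation $\tau$ along $D_C$. As $C$ is affine, the divisor $\Sigma_C$ is ample. Hence for large $m$ the section $\tau$ lifts to a global section of $\cL(m\Sigma_C)$. Its zero divisor $W$ avoids $D_C$ and so contains no fibre. For each point $c\in C$, the class $g(c)$ is then represented by the divisor $W_c-m\Sigma_c$. The components of $W$ and $\Sigma_C$ are finite over $C$, hence over $\bA^1$, and $e$ maps them into $X$. Their normalisations are thus homotopies in $X$, and $\phi(g_*t^*[s])$ is the class of a fixed linear combination of the associated cycles $z_s$. This class does not depend on $s$, which proves the claim.

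Finally, define a morphism $j:U\to J$ by $j(u)=[u]-[\sigma f(u)]$, so that $\phi(j(u))=[u]-[x_1]$. Pull back $n:J\to J$ along $j$, and let $V$ be a reduced irreducible component of the result which dominates $U$. Its projections $\pi:V\to U$ and $\nu:V\to J$ satisfy $n\nu=j\pi$, whence
\[
n\phi(\nu(v))=[\pi(v)]-[x_1].
\]
Choose $h\in H$ with $nh=[x_1]-[x_0]$ and put $a=\phi\circ\nu+h$.
\end{proof}

\section{The Torsion Theorem}

The central step is the following.

\begin{proposition}\label{prop:key}
For every $n\geq 1$ the group $H_n$ is finite, and it is the Galois group of a connected \'etale cover of $X$.
\end{proposition}

Let us first deduce Theorem \ref{thm1}. Let $n$ be prime to $p$. A divisible group $M$ with $M_n$ finite satisfies $|M_{n^m}|=|M_n|^m$. So the proposition and Lemma \ref{lem:count} give
\begin{equation}\label{eqn:count}
|H_n|^m=|H_{n^m}|\leq|\Hom(\pi_1(X),\bZ/n^m)|\leq c\,|A(k)_n|^m
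\end{equation}
for all $m\geq 1$. It follows that $|H_n|\leq|A(k)_n|$, and the surjection of Lemma \ref{lem:surj} is bijective.

\begin{proof}[Proof of the Proposition]
{\em Step 1: gluing the local divisions.} Cover $X$ by finitely many open sets $U_i$ with data $(V_i,a_i)$ as in Proposition \ref{prop:local}. Let $L$ be the finite normal extension of $K$ generated by the fields $k(V_i)$ and their conjugates, and let $\pi:Y\to X$ be the normalisation of $X$ in $L$. The map from $Y_i=\pi^{-1}(U_i)$ to $U_i$ factors through $V_i$, so we may regard $a_i$ as an admissible map on $Y_i$.

On $Y_i\cap Y_j$ the difference $a_i-a_j$ is killed by $n$, so by rigidity it is a constant in $H_n$. After adding an element of $H_n$ to each $a_i$, we may assume that they all agree at one point of $\bigcap Y_i$. The constants are then zero, and the $a_i$ glue to an admissible map $a:Y(k)\to H$ with
\begin{equation}\label{eqn:root}
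na(y)=[\pi(y)]-[x_0].
\end{equation}

{\em Step 2: the cover.} The finite group $G=\Aut(Y/X)$ acts transitively on the fibres of $\pi$, since $X$ and $L/K$ are normal. For $\gamma\in G$, equation (\ref{eqn:root}) and rigidity show that
\[
\rho(\gamma)=a(\gamma y)-a(y)
\]
lies in $H_n$ and is independent of $y$. Consequently $\rho:G\to H_n$ is a homomorphism which kills the stabiliser of every point of $Y$. Let $T$ be its image.

Let $L_s$ be the separable closure of $K$ in $L$, and $Y_s$ the normalisation of $X$ in $L_s$. Then $Y_s/G=X$, and $Y\to Y_s$ is bijective and $G$-equivariant. Hence $T$ acts freely on the points of $Y_s/\ker\rho$. This quotient is therefore a connected \'etale Galois cover of $X$ with group $T$.

{\em Step 3: the equality $T=H_n$.} Modulo $T$ the map $a$ is constant on the fibres of $\pi$, so it descends to a map
\[
\delta:X(k)\lra H/T.
\]
It suffices to show that $\delta$ vanishes on $\cR(X)$. For then $\delta$ induces a homomorphism $H\to H/T$, and (\ref{eqn:root}) gives $\delta(nz)=z \bmod T$ for all $z\in H$. Taking $z\in H_n$ we find $z\in T$.

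So let $(C,g,t)$ be a homotopy in $X$. Choose a component of $C\times_XY$ dominating $C$, and normalise it in a finite extension of its function field that is normal over $k(t)$. This yields a smooth connected curve $C'$, a finite morphism $\psi:C'\to C$ and a morphism $g':C'\to Y$ with $\pi g'=g\psi$. By normality of the extension, every component of the divisor $C\times_{\bA^1}C'$ on the surface $C\times C'$ is the graph of $\psi\theta$ for some $\theta\in\Aut(C'/\bA^1)$. Write this divisor as the sum of the graphs of $\psi\theta_1,\dots,\psi\theta_m$, allowing repetitions. If $y\in C'$ lies above $s\in\bA^1$, restriction to $C\times\{y\}$ gives $t^*[s]=\sum_i[\psi\theta_i(y)]$. Hence
\[
z_s=\sum_{i=1}^m[\pi g'\theta_i(y)].
\]
The admissible map $\beta=\sum_i a\circ g'\circ\theta_i$ on $C'$ therefore satisfies
\[
n\beta(y)=z_s-m[x_0]\ \text{ in } H,\qquad \beta(y)\bmod T=\delta(z_s).
\]
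By the first equation $n\beta$ is constant, so $\beta$ is constant by rigidity. By the second, $\delta(z_s)$ is then independent of $s$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Suppose now that $p>0$. Lemma \ref{lem:surj} and Proposition \ref{prop:key} were proved for all $n$, so only Lemma \ref{lem:count} needs a substitute. We obtain one by passing from $X$ to $\fX$.

\begin{lemma}\label{lem:p}
If $n$ is a power of $p$, the cover constructed in Proposition \ref{prop:key} extends to an \'etale cover of $\fX$.
\end{lemma}

\begin{proof}
By Zariski--Nagata purity it is enough to show that $L_s/K$ is unramified at each prime divisor $P\subset\fX-X$. The field $L_s$ is generated by the conjugates of the separable closures of $K$ in the $k(V_i)$. We may therefore treat a single $V$, in the notation of Section 4.

The divisor $P$ is a component of $Z$. It meets $\Gamma$ for dimension reasons, and $l_0\neq0$ at the points of intersection. Hence it corresponds under $e$ to a component of $D$, which dominates $B$. Putting $F=k(B)$, we may thus view $P$ as a closed point of the smooth projective curve $\cC_F$, whose function field is $K$.

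Since $n$ is a power of $p$, multiplication by $n$ on a torus is radicial. So $n:J_F\to J_F$ is a radicial map followed by the pull-back of $n:\bar J_F\to\bar J_F$. The latter is in turn a radicial isogeny followed by an \'etale isogeny $J'\to\bar J_F$. The composite of $j$ with $J\to\bar J$ is defined on the whole of $\cC_F$, by the same formula. It follows that $k(V)$ is purely inseparable over the function field of a component of $\cC_F\times_{\bar J_F}J'$. This is an \'etale cover of $\cC_F$, and in particular it is unramified at $P$.
\end{proof}

By Lemma 5 of \cite{kala}, the group $\pi_1^{ab}(\fX)$ is an extension of the Tate module $\varprojlim Alb_{\fX}(k)_n$ by a finite group, say of order $c'$. For $n$ a power of $p$, Lemma \ref{lem:p} thus gives
\[
|H_n|\leq|\Hom(\pi_1(\fX),\bZ/n)|\leq c'\,|Alb_{\fX}(k)_n|=c'\,|A(k)_n|,
\]
where the equality holds because the points of a torus form a uniquely $p$-divisible group. Applying this to the powers of $n$ as in (\ref{eqn:count}), we get $|H_n|\leq|A(k)_n|$. Together with Lemma \ref{lem:surj}, this proves the first assertion of Theorem \ref{thm2}.

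If $k$ is the algebraic closure of a finite field, then $A(k)$ is a torsion group of finite corank, and $H$ is a torsion group by Lemma \ref{lem:div}. The second assertion therefore follows from the first and Theorem \ref{thm1}.\qed

\end{document}
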